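\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Absence of surface phase transitions in the three-dimensional Ising model with a random boundary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ising model on a half-space of $\Z^3$ with i.i.d.\ Gaussian fields on the boundary plane. We prove that, away from the bulk coexistence line and its critical endpoint, the influence of boundary conditions decays at least as a power of the distance, for every surface coupling and arbitrarily weak disorder. In particular the Gibbs measure is almost surely unique, so that surface order and all layering transitions are destroyed.
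\end{abstract}

\section{Introduction}

Let $\HH=\{v\in\Z^3:v_3\geq0\}$ and let $S=\{v\in\Z^3:v_3=0\}$ be its surface. Fix $\beta,J,\epsilon>0$ and $a,b\in\R$, and let $\{g_v:v\in S\}$ be independent standard Gaussian variables. For vertices $u\sim v$ of $\HH$, define the couplings and the fields by
\[
J_{uv}=\begin{cases}J&\mbox{if }u,v\in S,\\ \beta&\mbox{otherwise,}\end{cases}
\qquad
h_v=\begin{cases}a+\epsilon g_v&\mbox{if }v\in S,\\ b&\mbox{otherwise.}\end{cases}
\]
The temperature is absorbed into these parameters. For finite $U\subset\HH$, the Ising measure with plus (respectively, minus) boundary condition is supported on the configurations $\sigma\in\{-1,1\}^{\HH}$ that equal $1$ (respectively, $-1$) outside $U$, and is given by
\begin{equation}\label{eq-def}
\mu^\pm_U(\sigma)\propto\exp\Big\{\sum_{\{u,v\}:\,u\sim v,\,\{u,v\}\cap U\neq\emptyset}J_{uv}\sigma_u\sigma_v+\sum_{v\in U}h_v\sigma_v\Big\}\,.
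\end{equation}
We write $\P$ and $\E$ for probability and expectation with respect to the field, $o$ for the origin, and $|v|$ for the $\ell_\infty$-norm, in which all distances are measured. Let $B_N=\{v\in\HH:|v|\leq N\}$, and let $\beta_c$ be the critical coupling of the Ising model on $\Z^3$. We prove the following.

\begin{theorem}\label{thm-main}
Suppose that $b\neq0$ or $\beta<\beta_c$. For all $J,\epsilon>0$ and $a\in\R$, there exist $C,\gamma>0$ such that
\begin{equation}\label{eq-main}
\E\big[\mu^+_{B_N}(\sigma_o=1)-\mu^-_{B_N}(\sigma_o=1)\big]\leq CN^{-\gamma}\quad\mbox{for all }N\geq1\,.
\end{equation}
Moreover, almost surely there is a unique Gibbs measure $\mu$ on $\HH$, and for each $v\in\HH$ the function $a\mapsto\E\mu(\sigma_v)$ is H\"older continuous at every point.
\end{theorem}

The hypothesis excludes only the segment $\{b=0,\ \beta\geq\beta_c\}$. Without disorder, the surface has phase transitions of its own in the remaining region (see \cite{FP87} for background). If $a=b=0$ and $J$ exceeds the critical coupling of $\Z^2$, then by Griffiths' inequality the surface is ordered however small $\beta$ is; see \cite{GLMX26} for recent work on this transition. If $\beta$ is large, $b>0$ is small and the surface favors minus spins, then the surface is covered by a film of minus spins whose thickness jumps as the parameters vary. Such layering transitions were established in \cite{DM94,CM96} for the solid-on-solid approximation and in \cite{Bas07} for the Ising model. Since the surface is two-dimensional, the Imry--Ma argument \cite{IM75} suggests that a random surface field rounds these transitions. Whether surface disorder rounds layering was recently asked for the solid-on-solid model in \cite{Choi26}. Theorem~\ref{thm-main} establishes the rounding for the Ising model itself, at every temperature.

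For two-dimensional systems the rounding effect is a theorem of Aizenman and Wehr \cite{AW90}. For the random field Ising model on $\Z^2$, rates of decay were obtained in \cite{Cha18} (a power of $\log\log N$), in \cite{AP19} (a power of $N$), and finally in \cite{DX19,DX21,AHP20} (exponential, using planarity). For general two-dimensional systems, a power of $\log\log N$ was obtained in \cite{DHP24} for spatial averages of the observable coupled to the disorder. These proofs all bound the effect of boundary conditions on the free energy by a multiple of the perimeter. In our setting the a priori bound is of order $N^2$, whereas the disorder produces fluctuations of order $N$. In addition, the spins that jump in a layering transition may lie far from the surface and carry no random field. For a power law one needs still more than a bound of order $N$: the effect must be at most of order $N$ times the influence felt \emph{at the surface}. This estimate (Proposition~\ref{prop-tension}) is the main step of the paper.

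We use the surface tension and its relation to a uniform shift of the field from \cite{AP19,AHP20}. The variance estimates and the selection of scales in those papers are replaced by a first moment computation. The bulk is handled through Glauber dynamics, using a theorem of Martinelli and Olivieri \cite{MO94}.

We expect the decay in \eqref{eq-main} to be exponential, but we do not prove this: influence can travel through the bulk, so the planar arguments of \cite{DX19,DX21,AHP20} do not apply. The bulk critical point $b=0$, $\beta=\beta_c$ is also left open.

\section{Outline of the proof}

Throughout we assume the hypothesis of Theorem~\ref{thm-main}. The letters $C,c$ denote positive constants that depend only on $\beta,J,\epsilon,a,b$ and may change from line to line. For finite $U\subset\HH$ and $v\in\HH$, define
\[
w_U(v)=\mu^+_U(\sigma_v=1)-\mu^-_U(\sigma_v=1)\,,\qquad m_N=\E w_{B_N}(o)\,.
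\]
Thus $w_U=1$ outside $U$, and \eqref{eq-main} states that $m_N\leq CN^{-\gamma}$. By the FKG inequality,
\begin{equation}\label{eq-monotone}
0\leq w_{U}(v)\leq w_{U'}(v)\quad\mbox{whenever }U'\subset U\,,
\end{equation}
and in particular $m_N$ is non-increasing. There is a coupling $(\sigma,\sigma')$ of $\mu_U^+$ and $\mu_U^-$ with $\sigma\geq\sigma'$, and in every such \emph{monotone coupling} the probability that $\sigma_v\neq\sigma'_v$ equals $w_U(v)$. Hence, if $f$ depends only on the spins in a finite set $A$ and changes by at most $L$ when one spin is flipped, then
\begin{equation}\label{eq-lipschitz}
|\mu^+_U(f)-\mu^-_U(f)|\leq L\sum_{v\in A}w_U(v)\,.
\end{equation}

Let $Q_N=B_N\cap S$ and $U_N=B_{5N}\setminus Q_N$. For $s,s'\in\{+,-\}$, let $Z^{s,s'}$ be the sum of the weights in \eqref{eq-def}, with $U=U_N$, over the configurations that have sign $s$ outside $B_{5N}$ and sign $s'$ on $Q_N$. Following \cite{AP19,AHP20}, define the surface tension
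\[
T_N=\log\frac{Z^{+,+}Z^{-,-}}{Z^{+,-}Z^{-,+}}\,.
\]

\begin{prop}\label{prop-tension}
For all sufficiently large $N$, we have $\E T_N\leq CN(m_N+e^{-cN})$.
\end{prop}

The proof rests on the next lemma, which bounds the influence at any vertex by the influence near the surface and near the boundary of the domain.

\begin{lemma}\label{lem-localization}
There exist an integer $r\geq 1$ and $c>0$, depending only on $\beta$ and $b$, with the following property. For finite $U\subset\HH$, let $Y=\{u\in\HH:u_3\leq r\mbox{ or }\dist(u,\HH\setminus U)\leq r\}$. Then for every realization of the field,
\[
w_U(v)\leq\sum_{u\in Y}e^{-c|u-v|}w_U(u)\quad\mbox{for all }v\in\HH\,.
\]
\end{lemma}

One might try to prove this by conditioning on the spins in $S$. However, a layer of frozen spins is a new wall, which may have a layering transition of its own. We therefore use an argument that requires only weak mixing in the bulk. The paper is organized as follows.
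\begin{itemize}
\item In Section~\ref{sec-bulk} we verify weak mixing on $\Z^3$. We then prove Lemma~\ref{lem-localization} by running Glauber dynamics for a fixed time from a monotone coupling.
\item In Section~\ref{sec-tension} we bound $T_N$ by the sum of $w_{U_N}$ over a separating set. Lemma~\ref{lem-localization} reduces this sum to the first $r$ layers, and a local comparison reduces it to the surface. This gives Proposition~\ref{prop-tension}.
\item In Section~\ref{sec-main} we express $\E T_N$ as a mean influence, weighted by a rapidly growing function of the total field on $Q_N$. If $m_N$ were nearly constant over many scales, this weighted mean would violate Proposition~\ref{prop-tension}. The resulting recursion gives the power law.
\end{itemize}

\section{An analysis of the bulk}\label{sec-bulk}

Let $D_n=\{v\in\Z^3:|v|\leq n\}$. We write $\nu_n^+,\nu_n^-,\nu_n^0$ for the Ising measures on $D_n$ with coupling $\beta$, field $b$, and plus, minus and free boundary conditions.

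\begin{lemma}\label{lem-weak-mixing}
We have $\nu_n^+(\sigma_o)-\nu_n^-(\sigma_o)\leq Ce^{-cn}$ for all $n\geq1$.
\end{lemma}

For $b=0$ and $\beta<\beta_c$ this is the sharpness of the phase transition \cite{ABF87,DCT16}. For $b\neq0$ there are closely related results in \cite{SS95,Ott20}. We include a proof, since we need boundary conditions opposed to the field in dimension three. The first step is a classical use of the Lee--Yang theorem (see \cite{PL74,FR17}). The second compares the volume of a disagreement set with its boundary after a shift of the field, as in \cite[Lemma 3.1]{DX19}.

\begin{proof}
By the preceding paragraph and spin-flip symmetry, we may assume that $b>0$.

\smallskip
\noindent{\bf Step 1:} plus versus free. Put $z=e^{-2b}$. Up to a constant factor, the configuration whose set of minus spins is $X\subset D_n$ has weight $e^{-2\beta e(X)}\prod_{v\in X}z_v$, where $e(X)$ is the number of edges between $X$ and $D_n\setminus X$. Here $z_v=z$ for the free boundary condition. For the plus boundary condition $z_v=ze^{-2\beta n_v}$, where $n_v$ is the number of neighbors of $v$ outside $D_n$. Write the sum of the weights as $Z_1+z_oZ_2$, where $Z_1,Z_2$ do not involve $z_o$. By the Lee--Yang theorem \cite{LY52}, this sum does not vanish when the $z_v$'s are arbitrary complex numbers in the open unit disc. Varying $z_o$ alone, we see that $Z_1\neq0$ and $|Z_2|\leq|Z_1|$ there. Thus, for the two boundary conditions, $zZ_2/Z_1$ defines analytic functions $R^+(z)$ and $R^0(z)$ on the unit disc, both bounded by $1$.

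After multiplication by the two denominators, $R^+-R^0$ becomes a sum over pairs $(X,X')$ of the plus weight of $X$, times the free weight of $X'$, times $\one_{o\in X}-\one_{o\in X'}$. If $o\in X\cup X'$ and $|X|+|X'|\leq n$, then the connected component of $o$ in $X\cup X'$ lies in $D_{n-1}$. Exchanging $X$ and $X'$ on this component preserves the product of the weights and reverses the sign. Hence $R^+-R^0$ vanishes to order at least $n$ at $z=0$, and by the Schwarz lemma $|R^+-R^0|\leq2|z|^n$. Since the magnetization at $o$ equals $(1-R)/(1+R)$, we obtain
\begin{equation}\label{eq-plus-free}
\nu_n^+(\sigma_o)-\nu_n^0(\sigma_o)\leq4e^{-2bn}\,.
\end{equation}

\noindent{\bf Step 2:} minus versus free. For two laws $\pi,\pi'$ of spin configurations and a finite set $A$, let $W_A(\pi,\pi')$ be the minimum, over couplings $(\sigma,\sigma')$, of the expected number of $v\in A$ with $\sigma_v>\sigma'_v$. Let $\pi$ be the Ising measure on $D_{2n}$ with plus boundary condition, field $b$ on $D_n$ and field $0$ elsewhere. Write $W_A=W_A(\pi,\nu^-_{2n})$ and $A_k=D_k\setminus D_n$. We claim that
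\begin{equation}\label{eq-volume-boundary}
W_{A_k}\leq\frac{2\beta}{b}\,W_{D_{k+1}\setminus D_k}\quad\mbox{for }n<k<2n\,.
\end{equation}

For a configuration $\tau$ on $D_{k+1}\setminus D_k$, let $\pi^\tau_t$ be the Ising measure on $D_k$ with boundary condition $\tau$, field $b$ on $D_n$ and field $t$ on $A_k$, and let $Z^\tau_t$ be its partition function. Given $\tau$ and $\tau'$, let $j$ be the number of vertices where $\tau>\tau'$, and let $\tau''=\tau\vee\tau'$. Each vertex outside $D_k$ has at most one neighbor in $D_k$, so $|\log Z_t^{\tau''}-\log Z_t^{\tau'}|\leq2\beta j$ for all $t$. Differentiating in $t$ gives
\[
\int_0^b\sum_{v\in A_k}\big(\pi_t^{\tau''}(\sigma_v)-\pi_t^{\tau'}(\sigma_v)\big)\,dt\leq4\beta j\,.
\]
Thus for some $t\in[0,b]$, a monotone coupling of $\pi_t^{\tau''}$ and $\pi_t^{\tau'}$ has on average at most $2\beta j/b$ disagreements in $A_k$. In the stochastic order, $\pi_0^\tau\preceq\pi_t^{\tau''}$ and $\pi_t^{\tau'}\preceq\pi_b^{\tau'}$. Composing the three couplings gives $W_{A_k}(\pi_0^\tau,\pi_b^{\tau'})\leq2\beta j/b$. Now $\pi_0^\tau$ and $\pi_b^{\tau'}$ are the conditional laws on $D_k$ of $\pi$ and $\nu^-_{2n}$. So \eqref{eq-volume-boundary} follows by averaging over an optimal coupling $(\tau,\tau')$ on $D_{k+1}\setminus D_k$.

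Clearly $W_{A_{k+1}}\geq W_{A_k}+W_{D_{k+1}\setminus D_k}$. Therefore $W_{A_{k+1}}\geq(1+b/(2\beta))W_{A_k}$, and
\[
W_{A_{n+1}}\leq(1+b/(2\beta))^{-(n-1)}|D_{2n}|\leq Ce^{-cn}\,.
\]
The conditional expectation of $\sigma_o$ given the spins in $A_{n+1}$ is the same function under $\pi$ and $\nu_{2n}^-$. It is increasing and takes values in $[-1,1]$. Hence
\[
\nu^-_{2n}(\sigma_o)\geq\pi(\sigma_o)-2W_{A_{n+1}}\geq\nu^0_n(\sigma_o)-Ce^{-cn}\,,
\]
where the last step uses Griffiths' inequality. Since $\nu^+_{2n}(\sigma_o)\leq\nu^+_n(\sigma_o)$, this and \eqref{eq-plus-free} prove the lemma for even indices. Odd indices follow by monotonicity.
\end{proof}

We next recall the heat-bath dynamics on $\Z^3$. Each vertex carries an independent Poisson clock of rate $1$, and each ring has an independent uniform mark in $[0,1]$. When the clock at $v$ rings, $\sigma_v$ is set to $1$ if the mark is at most $\frac12+\frac12\tanh(b+\beta\sum_{u\sim v}\sigma_u)$, and to $-1$ otherwise. Evolutions driven by the same clocks and marks preserve the order of their initial configurations. We use the following result on attractive dynamics.

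\begin{theorem}[{\cite[Theorem 3.1]{MO94}}]\label{thm-MO}
If $\nu_n^+(\sigma_o)-\nu_n^-(\sigma_o)$ decays exponentially in $n$, then the probability that the evolutions started from all plus and from all minus differ at $o$ at time $t$ decays exponentially in $t$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem-localization}]
Let $t\geq2$ be an integer to be chosen, and set $r=18t$. We trace the updates backwards in time, in the manner of the update supports of \cite{LS13}. Let $\mathcal R(v)$ be the set of $u\in\Z^3$ for which there is a path $v=v_0\sim\cdots\sim v_n=u$, with $n\geq0$, and there are rings at $v_0,\ldots,v_{n-1}$ at times $t\geq t_0>\cdots>t_{n-1}>0$. The spin at $v$ at time $t$ is determined by the clocks, marks and initial spins in $\mathcal R(v)$. The probability that there is such a path of length $n$ is at most $(6t)^n/n!$. Therefore
\begin{equation}\label{eq-speed}
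\Pr\big(\mathcal R(v)\mbox{ contains some $u$ with }|u-v|\geq k\big)\leq\sum_{n\geq k}\frac{(6t)^n}{n!}\leq e^{17t-k}\,.
\end{equation}
Let $E_v$ be the event that either $\mathcal R(v)\not\subset v+D_r$, or the evolutions on $\Z^3$ from all plus and all minus differ at $v$ at time $t$. By \eqref{eq-speed}, Lemma~\ref{lem-weak-mixing} and Theorem~\ref{thm-MO}, its probability $q_t$ is exponentially small in $t$.

Now fix $U$ and the field, and write $w=w_U$. Sample a monotone coupling of $\mu_U^+$ and $\mu_U^-$, independently of the clocks and marks. Use these clocks and marks to evolve both configurations under the heat-bath dynamics of \eqref{eq-def}, in which only the vertices of $U$ are updated. At time $t$ we again have a monotone coupling of the same two measures. So the configurations differ at $v$ with probability $w(v)$.

Let $v\in\HH\setminus Y$. Then $v+D_r\subset U\setminus S$, so in $v+D_r$ the update rule is that of $\Z^3$. Consequently a disagreement at $v$ at time $t$ requires both that $E_v$ occurs and that some vertex of $\mathcal R(v)\cap\HH$ disagrees at time $0$. By independence and \eqref{eq-speed},
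\begin{equation}\label{eq-subharmonic}
w(v)\leq\sum_{u\in\HH}p(u-v)w(u)\,,\quad\mbox{where }p(x)=\min\{q_t,e^{17t-|x|}\}\,.
\end{equation}
In addition,
\[
\sum_{x\in\Z^3}p(x)e^{|x|/t}\leq e^{40}(80t+1)^3q_t+\sum_{|x|>40t}e^{17t-|x|/2}\,.
\]
The right hand side tends to $0$ as $t\to\infty$. We fix $t$ so that it is at most $1/2$.

Let $\Phi(v)=\sum_{u\in Y}e^{-|u-v|/t}w(u)$. This function is finite and positive, and it satisfies $\Phi(u)\leq e^{|u-v|/t}\Phi(v)$. Let $\lambda=\sup_{\HH}w/\Phi$, and suppose that $\lambda>1$. Since $w\leq\Phi$ on $Y$ and $\HH\setminus Y$ is finite, the supremum is attained at some $v\notin Y$. Then \eqref{eq-subharmonic} gives
\[
\lambda\Phi(v)=w(v)\leq\lambda\sum_{u\in\HH}p(u-v)\Phi(u)\leq\lambda\Phi(v)/2\,,
\]
a contradiction. Hence $w\leq\Phi$, which is the lemma with $c=1/t$.
\end{proof}

\section{Proof of Proposition~\ref{prop-tension}}\label{sec-tension}

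Let $M=6\max\{J,\beta\}$ and $e_3=(0,0,1)$. We first compare the influence at a bounded height with the influence at the surface.

\begin{lemma}\label{lem-layers}
For each integer $k\geq0$ there is a constant $C_k$ such that, for every finite $U\subset\HH$ and every $x\in S$ with $x,x+e_3,\ldots,x+ke_3\in U$,
\[
\E w_U(x+ke_3)\leq C_k\,\E w_U(x)\,.
\]
\end{lemma}
\begin{proof}
For $y\in U$ let $L_y=\sum_{v\sim y}J_{yv}\sigma_v$, so that $|L_y|\leq M$. The conditional expectation of $\sigma_y$ given the other spins is $\tanh(h_y+L_y)$. Applying the mean value theorem under a monotone coupling, we get
\begin{equation}\label{eq-neighbors}
w_U(y)\geq\frac{\min\{J,\beta\}}{\cosh^2(|h_y|+M)}\sum_{v\sim y}w_U(v)\quad\mbox{for }y\in U\,.
\end{equation}
Since $h_y=b$ for $y\notin S$, this reduces the lemma to the case $k=1$.

Put $v=x+e_3$. The constant in \eqref{eq-neighbors} for $y=x$ degenerates when $|h_x|$ is large, so we resample this field. Let $\tilde h$ be obtained from $h$ by replacing $h_x$ with an independent copy, and let $\tilde\mu_U^\pm$ and $\tilde w_U$ be defined with respect to $\tilde h$. Summing over $\sigma_x$ shows that
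\[
\mu_U^\pm(\sigma_v=1)=\frac{\tilde\mu_U^\pm(\varphi\one_{\sigma_v=1})}{\tilde\mu_U^\pm(\varphi)}\,,\quad\mbox{where }\varphi=\frac{\cosh(h_x+L_x)}{\cosh h_x}\cdot\frac{\cosh\tilde h_x}{\cosh(\tilde h_x+L_x)}\,.
\]
The function $\varphi$ takes values in $[e^{-2M},e^{2M}]$. Both $\varphi$ and $\varphi\one_{\sigma_v=1}$ depend only on the neighbors of $x$. By \eqref{eq-lipschitz}, it follows that $w_U(v)\leq C\sum_{y\sim x}\tilde w_U(y)$, with $C$ independent of $h_x$ and $\tilde h_x$. Combining this with \eqref{eq-neighbors} for $\tilde h$, we obtain
\[
\one_{|\tilde h_x|\leq1}\,w_U(v)\leq C\tilde w_U(x)\,.
\]
The two factors on the left are independent, and $\tilde h$ has the same law as $h$. Taking expectations finishes the proof.
\end{proof}

The next lemma is a version of the bound on surface tension by disagreements in \cite{AP19,AHP20}. Let $\Gamma=\{v\in\HH:|v|=3N\}$.

\begin{lemma}\label{lem-cut}
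For every realization of the field, $T_N\leq8M\sum_{v\in\Gamma}w_{U_N}(v)$.
\end{lemma}
\begin{proof}
The set $\Gamma$ separates $Q_N$ from $\HH\setminus B_{5N}$. Thus
\[
Z^{s,s'}=\sum_{\tau\in\{-1,1\}^\Gamma}Z_{\rm out}^s(\tau)\,Z_\Gamma(\tau)\,Z_{\rm in}^{s'}(\tau)\,,
\]
where $Z_\Gamma$ collects the fields and the edges within $\Gamma$, and the other two factors are the partition functions on the two sides of $\Gamma$. Let $f_1=\log(Z_{\rm out}^+/Z_{\rm out}^-)$ and $f_2=\log(Z_{\rm in}^+/Z_{\rm in}^-)$. Each of these changes by at most $4M$ when one spin of $\tau$ is flipped. Writing $\mu^\pm=\mu^\pm_{U_N}$, we have
\[
\frac{Z^{-,-}}{Z^{+,+}}=\mu^+(e^{-f_1-f_2})\,,\qquad\frac{Z^{+,-}}{Z^{-,-}}=\mu^-(e^{f_1})\,,\qquad\frac{Z^{-,+}}{Z^{-,-}}=\mu^-(e^{f_2})\,.
\]
The product of these three ratios is $e^{-T_N}$. Applying Jensen's inequality to each of them gives $T_N\leq\mu^+(f_1+f_2)-\mu^-(f_1+f_2)$, and we conclude by \eqref{eq-lipschitz}.
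\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-tension}]
Let $r$ and $Y$ be as in Lemma~\ref{lem-localization} with $U=U_N$, and suppose that $N>2r$. Fix $v\in\Gamma$, and note that $\dist(v,\HH\setminus U_N)\geq2N$.

Consider $u\in Y$ with $|u-v|\leq N/2$. Then $\dist(u,\HH\setminus U_N)\geq3N/2>r$, and therefore $u_3\leq r$. The vertex $x=(u_1,u_2,0)$ is at distance more than $N$ from $\HH\setminus U_N$, so $x+B_N\subset U_N$. By Lemma~\ref{lem-layers}, \eqref{eq-monotone} and translation invariance along $S$,
\[
\E w_{U_N}(u)\leq C\,\E w_{U_N}(x)\leq Cm_N\,.
\]
For the remaining $u\in Y$ we use $w_{U_N}(u)\leq1$. Lemma~\ref{lem-localization} then yields
\[
\E w_{U_N}(v)\leq Cm_N\sum_{u\in\HH:\,u_3\leq r}e^{-c|u-v|}+\sum_{u\in\HH:\,|u-v|>N/2}e^{-c|u-v|}\leq Cm_Ne^{-cv_3/2}+Ce^{-cN/4}\,.
\]
The set $\Gamma$ has $24N$ vertices at each height below $3N$, and $(6N+1)^2$ vertices at height $3N$. Summing over $v\in\Gamma$ and applying Lemma~\ref{lem-cut}, we get $\E T_N\leq CNm_N+CN^2e^{-cN/4}$. The proposition follows after decreasing $c$.
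\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Let $\xi=|Q_N|^{-1/2}\sum_{v\in Q_N}g_v$, a standard Gaussian variable. The following identity is the averaged form of the integral representation of surface tension in \cite{AP19,AHP20}.

\begin{lemma}\label{lem-identity}
For all $N\geq1$,
\[
\sum_{v\in Q_N}\E\big[w_{B_{5N}}(v)\,e^{\xi^2/2}\big]=\frac{|Q_N|^{1/2}}{2\sqrt{2\pi}\,\epsilon}\,\E T_N\,.
\]
\end{lemma}
\begin{proof}
Write $g_v=|Q_N|^{-1/2}\xi+\bar g_v$ for $v\in Q_N$. The $\bar g_v$'s and the fields outside $Q_N$ are jointly independent of $\xi$, and we condition on them. This determines $T_N$. Let $V(x)$ be the value of $\sum_{v\in Q_N}w_{B_{5N}}(v)$ when $\xi=x$. Let $G(x)$ be the logarithm of the ratio of the partition functions of $\mu^+_{B_{5N}}$ and $\mu^-_{B_{5N}}$ when $\xi=x$. Then
\[
G'(x)=2\epsilon|Q_N|^{-1/2}V(x)\,.
\]
As $x\to\pm\infty$, both partition functions are dominated by the configurations that equal $\pm1$ on $Q_N$. Hence $G(+\infty)=\log(Z^{+,+}/Z^{-,+})$ and $G(-\infty)=\log(Z^{+,-}/Z^{-,-})$, and so
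\[
\int_\R V(x)\,dx=\frac{|Q_N|^{1/2}}{2\epsilon}\,T_N\,.
\]
The conditional expectation of $V(\xi)e^{\xi^2/2}$ is $(2\pi)^{-1/2}\int_\R V(x)\,dx$. Averaging over the conditioning gives the lemma.
\end{proof}

\begin{lemma}\label{lem-recursion}
There exist $A>1$ and an integer $K\geq3$ such that for all sufficiently large $k$,
\[
m_{6Kk}\leq(1-1/A)\,m_k+Ce^{-ck}\,.
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-tension} and Lemma~\ref{lem-identity}, there is a constant $C_0$ such that for all large $N$,
\begin{equation}\label{eq-upper}
\frac1{|Q_N|}\sum_{v\in Q_N}\E\big[w_{B_{5N}}(v)\,e^{\xi^2/2}\big]\leq C_0(m_N+e^{-cN})\,.
\end{equation}
Let $\zeta$ be a standard Gaussian variable. Since $\E e^{\zeta^2/2}=\infty$, we can fix $A>1$ so that the function $\psi(x)=\min\{e^{x^2/2},A\}$ satisfies $\E\psi(\zeta)>C_0+1$. By bounded convergence we can then fix $K\geq3$ so that
\begin{equation}\label{eq-choice}
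\E\psi(s\zeta)\geq C_0+1\quad\mbox{whenever }1-4/K^2\leq s^2\leq1\,.
\end{equation}

Take $N=Kk$ and $v\in Q_N$, and put $y_v=w_{v+B_k}(v)$. Since $v+B_k\subset B_{5N}\subset v+B_{6N}$, we see from \eqref{eq-monotone} that
\begin{equation}\label{eq-plateau}
y_v\geq w_{B_{5N}}(v)\,,\qquad\E y_v=m_k\,,\qquad\E w_{B_{5N}}(v)\geq m_{6N}\,.
\end{equation}
Write $\xi=\xi'+\xi''$, where $\xi'$ is the contribution of the vertices in $v+B_k$. Then $\xi''$ is a centered Gaussian variable independent of $(y_v,\xi')$. Its variance is at most $1$ and at least $1-(2k+1)^2/(2N+1)^2\geq1-4/K^2$. The function $\psi$ is even and non-decreasing on $[0,\infty)$, and among intervals of a given length the centered one has the largest Gaussian measure. Thus $\E\psi(x+\xi'')\geq\E\psi(\xi'')$ for every $x\in\R$. Conditioning on $(y_v,\xi')$ and using \eqref{eq-choice}, we get
\[
\E[y_v\psi(\xi)]\geq(C_0+1)\,m_k\,.
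\]
Together with \eqref{eq-plateau} and $\psi\leq A$, this gives
\[
\E\big[w_{B_{5N}}(v)\,e^{\xi^2/2}\big]\geq\E[y_v\psi(\xi)]-A\,\E[y_v-w_{B_{5N}}(v)]\geq(C_0+1)\,m_k-A(m_k-m_{6N})\,.
\]
We now average over $v\in Q_N$ and compare with \eqref{eq-upper}. Since $m_N\leq m_k$, we find that $A(m_k-m_{6N})\geq m_k-C_0e^{-cN}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $x_j=m_{(6K)^j}$. By Lemma~\ref{lem-recursion}, $x_{j+1}\leq(1-1/A)x_j+C\exp\{-c(6K)^j\}$ for all large $j$. It follows that $x_j\leq C(1-1/(2A))^j$. Since $m_N$ is non-increasing, this proves \eqref{eq-main} with $\gamma=-\log(1-1/(2A))/\log(6K)$.

Fix $v\in\HH$ and let $x=(v_1,v_2,0)$. For $N\geq2|v|+2$ we have $x+B_{\lfloor N/2\rfloor}\subset B_N$. So Lemma~\ref{lem-layers}, \eqref{eq-monotone} and \eqref{eq-main} give
\begin{equation}\label{eq-all-sites}
\E w_{B_N}(v)\leq C(v)N^{-\gamma}\,.
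\end{equation}
The measures $\mu^\pm_{B_N}$ converge monotonically to Gibbs measures $\mu^\pm$ on $\HH$, and every Gibbs measure lies between these two in the stochastic order. By \eqref{eq-all-sites}, almost surely $\mu^+$ and $\mu^-$ have the same one-site marginals. Being ordered, they coincide. This proves uniqueness.

Finally, let $F(a)=\E\mu(\sigma_v)$ and $F_N^\pm(a)=\E\mu^\pm_{B_N}(\sigma_v)$, so that $F_N^-\leq F\leq F_N^+$. The derivative of $F_N^\pm$ is a sum of $|Q_N|$ expected covariances, so its absolute value is at most $(2N+1)^2$. Applying \eqref{eq-all-sites} at the parameter $a$, we get for every $a'$ and every $N\geq2|v|+2$ that
\[
|F(a')-F(a)|\leq2C(v)N^{-\gamma}+(2N+1)^2|a'-a|\,.
\]
Taking $N=\lceil|a'-a|^{-1/(2+\gamma)}\rceil$ shows that $|F(a')-F(a)|=O(|a'-a|^{\gamma/(2+\gamma)})$ as $a'\to a$.
\end{proof}

\end{document}
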